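\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{condN}{Condition N}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Var}{\mathrm{Var}}

\title{A Short Proof of the Minimax Rate for Community Detection\\
in Degree-Corrected Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Ma, Zhang and Zhou determined the exponent of the minimax
misclassification proportion in degree-corrected block models. We give short,
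elementary proofs of the upper and lower bounds. For the upper bound we
estimate one exponential moment of the number of misclassified nodes, which
factors over the nodes, and then apply Jensen's inequality. The argument treats
all error rates and all numbers of communities together, and it removes the
original restrictions on the extreme degree parameters and on the imbalance
constant. The lower bound follows from a mean--variance estimate for a single
test. Its original statement omits two hypotheses that the original proof uses.
We make them explicit and show that neither can be deleted.
\end{abstract}

\section{Introduction}

Recovering groups of similar nodes from an observed graph is a basic task in
the statistics of networks. In the stochastic block model \cite{HLL}, the
probability of an edge depends only on the groups of its endpoints. To allow
uneven degrees inside a group, the degree-corrected block model (DCBM)
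\cite{KN} multiplies this probability by a weight $\theta_i$ for each
endpoint $i$.

Gao, Ma, Zhang and Zhou \cite{GMZZ} found the statistical limit of this task.
For $k$ communities of size about $n/k$, with connectivity $p$ within
communities and $q$ between them, the minimax proportion of misclassified
nodes is
\[
\bigg[\frac1n\sum_{i=1}^n
\exp\Big(-\theta_i\frac nk(\sqrt p-\sqrt q)^2\Big)\bigg]^{1+o(1)}.
\]
Thus a node is about as hard to classify as it would be if all other labels
were revealed. The proof of the upper bound in \cite{GMZZ} is much more
involved than this description suggests. It estimates the probability of
exactly $m$ errors in three ranges of $m$, uses a folding map to trade heavy
nodes for light ones, sums the estimates in three regimes of the rate, and
treats $k=2$ separately. We show that these devices can all be avoided.

\paragraph{Main contributions}
Our proof of the upper bound rests on two observations. First, a wrong labeling
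should be measured by the total weight of its misclassified nodes. In terms of
this weight the required combinatorics takes a few lines, and the bound on the
probability of the labeling becomes a product over nodes. Second, if $m$ is the
number of errors, one should bound $\E e^m$. The union bound for this quantity
factors, and gives roughly $\E e^m\le e^{\mu}$, where $\mu$ is the desired
bound on $\E m$. Taking logarithms finishes the proof, whether $\mu$ is large
or small. We obtain Theorem~1 of \cite{GMZZ}, for the same estimator, under
fewer assumptions.

For the lower bound, Jensen's inequality and a variance computation replace the
optimized exponential tilt and the central limit theorem used in \cite{GMZZ}.
Here a correction is needed. Theorem~2 of \cite{GMZZ}, read literally, is
false, because it omits two hypotheses on which its proof relies. We prove it
with these hypotheses stated (Remark~\ref{rmk:hyp}). The polynomial time
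algorithm of \cite{GMZZ} is not considered here.

\paragraph{Connection to previous work}
The rate without degree correction is due to Zhang and Zhou \cite{ZZ}. Their
case analysis and their restriction on the imbalance constant remain in use,
for instance in \cite{KZ}. Dreveton, Liu, Grossglauser and Thiran \cite{DLGT}
extend the DCBM rate to popularity-adjusted models whose popularity parameters
do not scale with $n$.

Closest in method is the work of Avrachenkov, Dreveton and Leskel\"a
\cite{ADL} on models without degree correction. They analyze maximum likelihood
through the Mirkin distance between partitions, with separate terms for near
and far labelings, and their lower bound has a square-root correction in the
exponent, as does our Lemma~\ref{lem:test}. Our Lemma~\ref{lem:geom} is an
explicit comparison of the Mirkin and misclassification distances, of the kind
studied by Meil\u{a} \cite{Meila}.

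Several other ingredients are borrowed. The Chernoff bound in Step~1 of
Section~\ref{sec:upper} is that of \cite{ZZ,GMZZ}. Applying Jensen's inequality
to a sum of Hellinger affinities is familiar from minimum complexity estimation
\cite{BC,Zhang}. Bounding a testing error by two moments under an intermediate
law goes back to Shannon, Gallager and Berlekamp \cite{SGB}. The reduction to
testing is a form of Assouad's method \cite{Assouad}: as in \cite{GMZZ} we vary
only the labels of the lightest nodes, and as in \cite{ZZ} we pair labelings
that differ at one node. No result from these papers is assumed below.

\paragraph{Organization}
Section~\ref{sec:limits} states the results and Section~\ref{sec:proofs} proves
them. The proof of the upper bound, in Section~\ref{sec:upper}, can be read on
its own. Appendix~\ref{app} contains the two counterexamples.

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$. The \emph{weight} of $S\subset[n]$ is
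$\theta(S)=\sum_{i\in S}\theta_i$. A labeling $z\in[k]^n$ has communities
$C_u(z)=\{i:z(i)=u\}$, and it \emph{joins} $i$ and $j$ if $z(i)=z(j)$. The
Hamming distance is $H$. Limits are taken as $n\to\infty$. Statements in
\cite{GMZZ} are cited from the arXiv version of July 2016.

\section{Fundamental Limits}\label{sec:limits}

\subsection{Parameter Space and Loss Function}

Let $\theta\in(0,\infty)^n$, $0\le q<p$, $k\ge2$ and $\delta=o(1)$ depend on
$n$, and let $\beta\ge1$ be a constant. Given a labeling $z$ and a symmetric
$k\times k$ matrix $B$, we observe independent edges
\[
A_{ij}\sim\Bern(\theta_i\theta_jB_{z(i)z(j)}),\qquad i<j.
\]
The parameter space $\cP_n=\cP_n(\theta,p,q,k,\beta;\delta)$ consists of the
pairs $(z,B)$ for which these probabilities lie in $[0,1]$,
$\max_{u\ne v}B_{uv}\le q<p\le\min_uB_{uu}$, and for every $u\in[k]$,
\begin{gather}
\frac{n}{\beta k}-1\le|C_u(z)|\le\frac{\beta n}{k}+1,\label{eq:size}\\
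\Big|\sum_{i\in C_u(z)}(\theta_i-1)\Big|\le\delta\,|C_u(z)|.\label{eq:norm}
\end{gather}
We assume that $\cP_n$ is nonempty and write $\cZ$ for the set of labelings
that occur in it. The loss is
\[
\ell(\hat z,z)=\frac1n\min_\pi H(\pi\circ\hat z,z),
\]
where $\pi$ ranges over the permutations of $[k]$.

\subsection{Minimax Risks}

Set $D=(\sqrt p-\sqrt q)^2$, and let $N=n/2$ if $k=2$ and $N=n/(\beta k)$ if
$k\ge3$. The exponent $I$ of \cite{GMZZ} is defined by
\[
e^{-I}=R(1),\qquad\text{where}\qquad
R(\lambda)=\frac1n\sum_{i=1}^ne^{-\lambda\theta_iND}.
\]
By \eqref{eq:norm} the average of the $\theta_i$ is at most $1+\delta$, so
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
I\le(1+\delta)ND,\qquad
R(\lambda)\le e^{-\lambda I}\quad(0<\lambda\le1),\qquad
R(\lambda)\ge e^{-\lambda I}\quad(\lambda\ge1).
\end{equation}

\paragraph{Minimax upper bounds}
Let $f_a$ be the mass function of $\Bern(a)$. As in \cite{GMZZ}, let $\hat z$
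be any maximizer over $z'\in\cZ$ of
\begin{equation}\label{eq:mle}
L(z')=\prod_{i<j:\,z'(i)=z'(j)}f_{\theta_i\theta_jp}(A_{ij})
\prod_{i<j:\,z'(i)\ne z'(j)}f_{\theta_i\theta_jq}(A_{ij}).
\end{equation}
A pair with $\theta_i\theta_jp>1$ is joined by no labeling in $\cZ$. Its factor
is common to all candidates and is left out of \eqref{eq:mle}.

\begin{theorem}[Upper bound]\label{thm:upper}
Suppose that $I\to\infty$, $\log k=o(I)$ and $n/k\to\infty$. For each fixed
$\eta\in(0,1)$ and all large $n$, the estimator $\hat z$ satisfies
\[
\sup_{\cP_n}\E\,\ell(\hat z,z)\le3k\,e^{-(1-\eta)I}.
\]
In particular, $\limsup I^{-1}\log\sup_{\cP_n}\E\,\ell(\hat z,z)\le-1$.
\end{theorem}

This contains Theorem~1 of \cite{GMZZ}, which assumes $\log k=o(\log n)$ in
place of $n/k\to\infty$, and also requires $\min_i\theta_i=\Omega(1)$,
$\|\theta\|_\infty=o(n/k)$ and, for $k\ge3$, $\beta<\sqrt{5/3}$.

\paragraph{Minimax lower bounds}
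For the converse, the parameter space must contain a labeling with two small
communities and some room in \eqref{eq:norm}.

\begin{condN}
There is a partition $\cC_1,\dots,\cC_k$ of $[n]$, listed by increasing size,
whose sizes obey \eqref{eq:size}, such that $|\cC_2|\le(1+o(1))N$ and
$|\sum_{i\in\cC_u}(\theta_i-1)|\le\delta|\cC_u|/4$ for all $u$.
\end{condN}

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose that $I\to\infty$, $q>0$, $p\|\theta\|_\infty^2=o(1)$, $\log k=o(I)$,
$\log(1/\delta)=o(I)$ and $\delta n\ge3\beta k$, and that Condition N holds.
Then, with the infimum taken over all estimators,
\[
\liminf_{n\to\infty}\frac1I\log\Big(\inf_{\tilde z}\sup_{\cP_n}
\E\,\ell(\tilde z,z)\Big)\ge-1.
\]
\end{theorem}

\begin{remark}\label{rmk:hyp}
Theorem~2 of \cite{GMZZ} also assumes $p/q=O(1)$, and its Condition N fixes
$|\cC_1|$ and $|\cC_2|$ at $N$ up to rounding. It does not state the following
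two hypotheses.
\begin{itemize}
\item[(a)] \emph{The partition obeys the upper bound in \eqref{eq:size}.} The
proof in \cite{GMZZ} uses this when it takes the partition as a member of the
parameter space.
\item[(b)] \emph{$\delta n\ge3\beta k$.} The proof in \cite{GMZZ} varies
$\lfloor\delta n/(4\beta k^2)\rfloor$ labels in each community, so it needs the
stronger inequality $\delta n\ge4\beta k^2$. When $I=O(\log n)$, (b) follows
for large $n$ from $\log(k/\delta)=o(I)$.
\end{itemize}
Appendix~\ref{app} shows that the conclusion can fail if either is deleted. We
do not claim that they are the weakest possible.
\end{remark}

Since (b) implies $n/k\to\infty$, the two theorems combine as follows.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:lower},
$\inf_{\tilde z}\sup_{\cP_n}\E\,\ell(\tilde z,z)=\exp(-(1+o(1))I)$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

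\subsection{Testing the Label of One Node}

The least possible sum of the two error probabilities of a test between laws
$P$ and $P'$ is $\sum_A\min\{P(A),P'(A)\}$. The next lemma bounds it from below
when only one label is in doubt.

\begin{lemma}\label{lem:test}
Let $q>0$ and $p\|\theta\|_\infty^2\le\epsilon<1$. Let $z,z'$ differ only at
node $i$, with $z(i)=1$ and $z'(i)=2$, and let $P,P'$ be the corresponding laws
of $A$ when $B$ equals $p$ on the diagonal and $q$ elsewhere. If the sets
$V_u=C_u(z)\setminus\{i\}$, $u=1,2$, have weight at most $w$, then
\[
\sum_A\min\{P(A),P'(A)\}\ge e^{-x-\sqrt{2x}},\qquad
x=\frac{\theta_iwD}{(1-\epsilon)^2}.
\]
\end{lemma}

\begin{proof}
The two laws differ only on the edges from $i$ to $j\in V_1\cup V_2$. Let $Q$
give these edges probabilities $\theta_i\theta_jg$, where $g=\sqrt{pq}$, and
agree with $P$ on the other edges. Put $U=\log(Q/P)$ and $U'=\log(Q/P')$. The
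sum in question is $\E_Qe^{-\max(U,U')}$. By Jensen's inequality it suffices to
bound
\[
\E_Q\max(U,U')=\tfrac12\E_Q(U+U')+\tfrac12\E_Q|U-U'|
\le\max(\E_QU,\E_QU')+\tfrac12\sqrt{\Var_Q(U-U')}
\]
by $x+\sqrt{2x}$.

For $a,b\in(0,\epsilon]$, the Kullback--Leibler divergence of $\Bern(a)$ from
$\Bern(b)$ is
\[
\int_b^a\frac{a-y}{y(1-y)}\,dy\le\frac{d(a,b)}{1-\epsilon},\qquad
d(a,b)=a\log\frac ab-a+b\ge0.
\]
The function $d$ is homogeneous of degree one, and $d(g,p)+d(g,q)=D$. Summing
over the edges gives $\E_QU,\ \E_QU'\le\theta_iwD/(1-\epsilon)\le x$.

Next, $U-U'$ is an affine function of the independent variables $A_{ij}$,
$j\in V_1\cup V_2$. The coefficient of $A_{ij}$ has absolute value
\[
\int_{\theta_i\theta_jq}^{\theta_i\theta_jp}\frac{dy}{y(1-y)}
\le\frac{\log(p/q)}{1-\epsilon}.
\]
Hence $\Var_Q(U-U')\le2\theta_iwg\log^2(p/q)/(1-\epsilon)^2\le8x$, because
$D=4g\sinh^2(\frac14\log\frac pq)\ge\frac14g\log^2\frac pq$.
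\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\paragraph{Outline and additional notation}
Fix the true parameter $(z,B)\in\cP_n$. For a labeling $z'$, call a pair
$\{i,j\}$ \emph{disputed} if exactly one of $z,z'$ joins it, and set
\[
W=\sum_{\{i,j\}\text{ disputed}}\theta_i\theta_j,\qquad
\Gamma=\Gamma(z')=\{i:z'(i)\ne z(i)\},\qquad t=\theta(\Gamma).
\]
Permuting the labels of $z'$ changes neither $W$ nor $L(z')$. We bound the
probability of choosing $z'$ in terms of $W$, bound $W$ in terms of $t$, and
sum over $z'$.

\paragraph{Step 1: bounding $\Prob(L(z')\ge L(z))$}
Let $z'\in\cZ$. Almost surely $L(z)>0$, and $\sqrt{L(z')/L(z)}$ is a product of
independent factors, one for each disputed pair. For such a pair write
$a=\theta_i\theta_jp$ and $b=\theta_i\theta_jq$. If $z$ joins the pair, the
factor $\sqrt{f_b(A_{ij})/f_a(A_{ij})}$ decreases in $A_{ij}$, and
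$\E A_{ij}\ge a$. Otherwise the factor $\sqrt{f_a(A_{ij})/f_b(A_{ij})}$
increases in $A_{ij}$, and $\E A_{ij}\le b$. Either way its mean is at most
\[
\sqrt{ab}+\sqrt{(1-a)(1-b)}\le1-\tfrac12(\sqrt a-\sqrt b)^2
\le e^{-\theta_i\theta_jD/2}.
\]
By Markov's inequality,
\begin{equation}\label{eq:chernoff}
\Prob(L(z')\ge L(z))\le e^{-DW/2}.
\end{equation}

\paragraph{Step 2: bounding $W$}

\begin{lemma}\label{lem:geom}
\begin{itemize}
\item[(i)] If any two communities of $z$ have total weight at least $\rho$,
then $W\ge t(\rho-t)$.
\item[(ii)] If every community of $z$ and of $z'$ has weight at least
$\sigma>0$, then the labels of $z'$ can be permuted so that $W\ge\sigma t/4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $i\in\Gamma$, $j\notin\Gamma$ and $z(j)\in\{z(i),z'(i)\}$, then
$\{i,j\}$ is disputed. For each $i\in\Gamma$, these $j$ have total weight at
least $\rho-t$.

(ii) Let $M_{uv}=\theta(C_u(z)\cap C_v(z'))$. Let $K_{uv}$ be the sum of the
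other entries of $M$ in row $u$ and in column $v$. This is the weight of the
nodes that form a disputed pair with a given node of $C_u(z)\cap C_v(z')$, so
\[
2W=\sum_{u,v}M_{uv}K_{uv}.
\]
All row and column sums of $M$ are at least $\sigma$. So if $K_{uv}<\sigma/2$,
then $M_{uv}$ is more than half of its row sum and more than half of its column
sum. No two such entries share a row or a column, and we can permute the
columns to put them all on the diagonal. Then
$2W\ge(\sigma/2)\sum_{u\ne v}M_{uv}=\sigma t/2$.
\end{proof}

By \eqref{eq:size} and \eqref{eq:norm}, for large $n$ and all $z,z'\in\cZ$ the
lemma applies with
\begin{equation}\label{eq:rho}
\rho=(2-\eta)N,\qquad\sigma=N/(2\beta).
\end{equation}
(When $k=2$, the two communities together contain all $2N$ nodes.) Call
$z'\in\cZ$ \emph{aligned} if $W\ge\sigma t/4$, and put $c=1/(32\beta)$. For an
aligned $z'$,
\begin{equation}\label{eq:W}
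\frac W2\ge
\begin{cases}
(1-\eta)Nt&\text{if }t\le\eta N,\text{ by (i)},\\
2cNt\ge c\eta N^2+cNt&\text{if }t>\eta N.
\end{cases}
\end{equation}

\paragraph{Step 3: bounding $\E\,\ell(\hat z,z)$}
By (ii) we may permute the labels of $\hat z$ so that it is aligned. This does
not change its loss, and $m=|\Gamma(\hat z)|$ satisfies $n\ell(\hat z,z)\le m$.
By \eqref{eq:chernoff} and \eqref{eq:W}, for every $z'\in[k]^n$,
\[
\Prob(\hat z=z')\le\prod_{i\in\Gamma(z')}e^{-(1-\eta)\theta_iND}
+e^{-c\eta N^2D}\prod_{i\in\Gamma(z')}e^{-c\theta_iND};
\]
the left side is zero unless $z'$ is aligned. Multiply by $e^{|\Gamma(z')|}$
and sum over $z'$, using
\[
\sum_{z'\in[k]^n}\ \prod_{i\in\Gamma(z')}y_i=\prod_{i=1}^n\big(1+(k-1)y_i\big)
\le\exp\Big(k\sum_{i=1}^ny_i\Big)\qquad(y_i\ge0).
\]
The result is
\begin{equation}\label{eq:moment}
\E e^m\le\exp\big(ekn\,R(1-\eta)\big)+\exp\big(ekn\,R(c)-c\eta N^2D\big).
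\end{equation}
The last term is negligible. Indeed, $n\le\beta kN$ and $\log k=o(I)$, so for
large $n$, \eqref{eq:jensen} gives
\[
ekn\,R(c)-c\eta N^2D\le N\big(e\beta k^2e^{-cI}-c\eta I/2\big)\le-I,
\]
where we used $I\to\infty$ and $N\to\infty$. Finally,
$\log(e^a+b)\le a+b$ for $a,b\ge0$, so by Jensen's inequality
\[
n\,\E\,\ell(\hat z,z)\le\E m\le\log\E e^m\le ekn\,R(1-\eta)+e^{-I}
\le3kn\,e^{-(1-\eta)I}.
\]
How large $n$ must be does not depend on $(z,B)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Fix $\eta\in(0,1)$ and put $n_0=n/(\beta k)$, so that
$n_0\ge3/\delta\to\infty$. Throughout, $n$ is large and $B$ equals $p$ on the
diagonal and $q$ elsewhere.

\paragraph{Step 1: a family of labelings}
Let $2s+1$ be the largest odd integer not exceeding $\delta n_0/3$, and let $S$
consist of the $2s+1$ nodes of smallest weight. Then $|S|\ge\delta n_0/9$. Call
a node \emph{light} if $\theta_i\le2$. By Markov's inequality, at least a third
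of each $\cC_u$ is light, so all nodes of $S$ are light. Let $v\ge2$ be the
first index with $|\cC_v|\ge n/k$. Choose a set $S'$ of $2s+1$ light nodes,
with $s$ from $\cC_1$, $s$ from $\cC_2$ and one more from $\cC_v$.

Starting from the partition in Condition N, swap the labels of $S\setminus S'$
with those of $S'\setminus S$ along any bijection. Outside $S$, label $u$ now
occurs $|\cC_u\setminus S'|$ times. Freeze the labels outside $S$. Let $Z$ be
the set of completions that give label $1$ to either $s$ or $s+1$ nodes of $S$,
and label $2$ to the rest of $S$.

Every $z\in Z$ has $(z,B)\in\cP_n$. Its community sizes are those of the
partition, with one unit moved from part $v$ to part $1$ or $2$. A part that
shrinks had at least $n/k$ nodes and a part that grows had at most $n/k$, so
\eqref{eq:size} holds. At most $2|S|$ nodes have changed label, each with
$|\theta_i-1|\le1$. Since $|\cC_u|\ge n_0-1$,
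\[
\Big|\sum_{i\in C_u(z)}(\theta_i-1)\Big|
\le\frac{\delta|\cC_u|}4+\frac{2\delta n_0}3\le\delta(|\cC_u|-1)
\le\delta|C_u(z)|,
\]
which is \eqref{eq:norm}.

\paragraph{Step 2: reduction to testing}
Given an estimator $\tilde z$, let $\check z$ be an element of $Z$ closest to
it in $\ell$. For $z\in Z$, the triangle inequality gives
$\ell(\check z,z)\le2\ell(\tilde z,z)$. Moreover
$n\ell(\check z,z)=H(\check z,z)$: the identity permutation makes at most $|S|$
errors, while any other mislabels the frozen part of some community, which has
more than $|S|$ nodes. Therefore
\begin{equation}\label{eq:bayes}
\sup_{\cP_n}\E\,\ell(\tilde z,z)\ge\frac1{2n}\sum_{i\in S}\frac1{|Z|}
\sum_{z\in Z}\Prob_z\big(\check z(i)\ne z(i)\big).
\end{equation}

Fix $i\in S$. The labelings that split $S\setminus\{i\}$ evenly make up a
fraction $(s+1)/(2s+1)>1/2$ of $Z$. They form at least $|Z|/4$ disjoint pairs
whose members differ only at $i$. Lemma~\ref{lem:test} applies to each pair
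with $w=(1+\delta)(|\cC_2|+1)\le(1+o(1))N$ and $\epsilon=o(1)$, so that
$x\le(1+\eta)\theta_iND$. Since $\sqrt{2x}\le\eta x+1/(2\eta)$, the two error
probabilities of a pair add up to at least
$e^{-1/(2\eta)}\exp(-(1+\eta)^2\theta_iND)$.

The set $S$ holds the smallest weights, so the average of
$e^{-\lambda\theta_iND}$ over $S$ is at least $R(\lambda)$ for every
$\lambda>0$. Now \eqref{eq:bayes} and \eqref{eq:jensen} give
\[
\sup_{\cP_n}\E\,\ell(\tilde z,z)
\ge\frac{|S|}{8n}\,e^{-1/(2\eta)}R\big((1+\eta)^2\big)
\ge\frac{\delta}{72\beta k}\,e^{-1/(2\eta)}e^{-(1+\eta)^2I}.
\]
As $\log(k/\delta)=o(I)$ and $\eta$ is arbitrary, the theorem follows. \qed

\appendix
\section{The Two Hypotheses in the Lower Bound}\label{app}

Both examples take $p=2q=n^{-1/2}$, so that $ND\asymp\sqrt n$. Both satisfy all
the printed assumptions of Theorems~1 and~2 of \cite{GMZZ}, and each violates
just one of (a) and (b) in Remark~\ref{rmk:hyp}.

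\begin{example}[Hypothesis (a)]
Let $k=3$, $\beta=5/4$, $\theta=(1,\dots,1)$ and $\delta=1/\log n$, so that
$N=4n/15$. A partition with two parts of size $\lfloor N\rfloor$ satisfies the
condition printed in \cite{GMZZ}, but its third part is too large for
\eqref{eq:size}. In fact any two communities of a labeling in $\cZ$ contain at
least $7n/12-1$ nodes together. The proof of Theorem~\ref{thm:upper} uses the
value of $N$ only through \eqref{eq:rho}, $n\le\beta kN$ and $N\to\infty$, so
it also applies with $7n/24$ in place of $N$. The minimax risk is therefore at
most $\exp(-(35/32-o(1))I)$.
\end{example}

The same obstruction occurs whenever $k=3$ and $1<\beta<2$. In that range the
proofs of both theorems apply unchanged if $N$ is redefined as $(3-\beta)n/6$,
in $I$ and in Condition N. Corollary~\ref{cor} then gives the correct exponent.

\begin{example}[Hypothesis (b)]
Let $k=2$, $\beta=1$, $n$ even, $\theta=(\frac14,\frac74,1,\dots,1)$ and
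$\delta=1/(2n)$. Then $I=ND/4+O(\log n)$, and Condition N holds for any
bisection that keeps nodes $1$ and $2$ together. By \eqref{eq:norm}, every
labeling in $\cZ$ joins these two nodes, so $t=|\Gamma|$ for all $z,z'\in\cZ$.
Name the labels of $z'$ so that $m=|\Gamma|\le n/2$.
Lemma~\ref{lem:geom}(i) gives $W\ge m(n-m)\ge mN$. By \eqref{eq:chernoff} and a
union bound,
\[
\sup_{\cP_n}\E\,\ell(\hat z,z)\le\sum_{m\ge1}n^me^{-mND/2}
=\exp(-(2+o(1))I).
\]
\end{example}

\end{document}
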